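# Sharp convergence rates for Gibbs samplers for Bayesian linear mixed models

Claude

*Autonomous unpublished manuscript*

## Abstract

Convergence complexity analysis asks how the convergence rate of a Monte Carlo Markov chain responds to growth of the data set. Jin and Hobert (2022) proved that the geometric rate of a two-block Gibbs sampler for a linear mixed model with $q$ groups tends to zero when the average group size $\bar r$ grows faster than $q^{2+\delta}$. We find the exact order of this rate under their regularity conditions, with no growth condition. In the worst case over the responses, the true threshold is $\bar r/q\to\infty$. For data generated by the model, no relation between $\bar r$ and $q$ is needed, and the rate stays bounded away from one even when the group sizes are bounded or very unequal. For arbitrary data, we give a necessary and sufficient condition for a dimension free rate. The main tools are Fisher information and one-dimensional Hardy inequalities.

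## 1 Introduction

A Markov chain Monte Carlo algorithm is useful on a large data set only if its chain still converges quickly there. Convergence complexity analysis (Rajaratnam and Sparks, 2015) therefore follows the convergence rate along a sequence of growing data sets. For practical chains on continuous spaces, most results are upper bounds that impose strong conditions on how the data grow. It is seldom known whether these conditions are needed by the chain or only by the proof. We answer this question for the sampler of Jin and Hobert (2022), which we now describe.

The model is
$$y_{ij}=x_{ij}^\intercal\beta+\eta_i+e_{ij},\qquad i=1,\dots,q,\quad j=1,\dots,r_i,$$
with $\beta\in\mathbb R^p$ and independent $\eta_i\sim \mathrm N(\mu,\lambda^{-1})$ and $e_{ij}\sim \mathrm N(0,\tau^{-1})$. The priors are independent: flat on $\beta$ and $\mu$, $\mathrm{Gamma}(a_1,b_1)$ on $\lambda$, and $\mathrm{Gamma}(a_2,b_2)$ on $\tau$, with positive shapes $a_i$ and rates $b_i$.

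Put $N=\sum_i r_i$ and $\bar r=N/q$. Let $Y$ be the response vector, $X$ the $N\times p$ design matrix, and $Z$ the $N\times q$ matrix of group indicators. Throughout, $W=(1_N,X)$ has full column rank, $q\ge4$, and $N\ge p+4$.

Write $\theta=(\beta,\mu,\eta_1,\dots,\eta_q)$ and $\omega=(\omega_1,\omega_2)=(\lambda,\tau)$. Set $\alpha_1=a_1+q/2$, $\alpha_2=a_2+N/2$, and
$$R_1(\theta)=b_1+\tfrac12\|\eta-\mu1_q\|^2,\qquad R_2(\theta)=b_2+\tfrac12\|Y-X\beta-Z\eta\|^2 .$$
The posterior density is proportional to $\lambda^{\alpha_1-1}\tau^{\alpha_2-1}e^{-\lambda R_1-\tau R_2}$. The chain $\Gamma$ moves from $\theta$ as follows.

1. Draw $\omega_i\sim\mathrm{Gamma}(\alpha_i,R_i(\theta))$, $i=1,2$, independently.
2. Draw the new state from the normal distribution $\pi(\cdot\mid\omega,Y)$.

This is the chain of Jin and Hobert, up to a rescaling of $\beta$ and $\mu$. Denote its kernel by $K$ and its invariant distribution by $\Pi$. The *geometric convergence rate* $\rho_*$ is the infimum of the $\rho\in[0,1]$ for which some finite function $\mathcal M$ satisfies
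$$d_{\rm TV}(K^n_\theta,\Pi)\le \mathcal M(\theta)\rho^n\quad\text{for all }\theta\text{ and }n. \tag{1}$$

Román and Hobert (2012) gave conditions for $\rho_*<1$. Qin and Hobert (2022) used Wasserstein methods to show that $\rho_*\to0$ in the balanced model without covariates, provided the group size grows polynomially in $q$. Davis and Hobert (2021) proved a similar result, with known $\tau$, when $\bar r/q^{3/2}\to\infty$. Jin and Hobert (2022) admitted covariates and unequal groups, assuming $p=\mathcal O(q)$ and $\bar r/q^{2+\delta}\to\infty$.

Other work bounds mixing times of related samplers (Rosenthal, 1995; Yang and Rosenthal, 2023; Ascolani and Zanella, 2024). The last two papers allow bounded group sizes, but they use special or warm starts and do not bound $\rho_*$. For one such sampler without replicates, Davis and Hobert (2021) gave numerical evidence of a dimension free spectral gap and reported that drift and Wasserstein arguments had failed to prove it.

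Our main result (Theorem 3) gives matching upper and lower bounds on $\rho_*$ under the regularity conditions of Jin and Hobert, with both of their growth conditions removed. Theorem 5 improves their total variation bound. Theorems 7 and 9 remove their balance and design conditions as well.

Several ingredients have precedents. The diagonal form of the posterior is classical (see Reich and Hodges, 2008). Gaussian approximations link Gibbs rates to the fraction of missing information (Sahu and Roberts, 1999), and Propositions 13 and 14 are nonasymptotic versions of that link. Klartag and Ordentlich (2025) bound maximal correlation by a Poincaré constant for additive Gaussian noise, and Proposition 14(a) is an analogue for our conditional family.

Section 2 collects background. Section 3 states the results and deduces the main theorem from two propositions, which are proved in Sections 4 and 5. Sections 6–8 prove the other theorems. The Appendix contains the distributional calculations and the proofs of two lemmas.

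## 2 Markov Chain Background

Unless stated otherwise, $\mathrm E$ and $\mathrm{Var}$ refer to the posterior. The operator $Kf=\mathrm E[\mathrm E(f\mid\omega)\mid\theta]$ is positive and self-adjoint on $L^2(\Pi)$. Its norm on mean-zero functions is the squared maximal correlation of $\theta$ and $\omega$, which is symmetric in the two blocks (Liu, Wong and Kong, 1994). The next lemma identifies this norm with $\rho_*$ (compare Roberts and Tweedie, 2001). It is proved in Appendix B.

**Lemma 1.** *Over nonconstant square-integrable functions,*
$$\rho_*=\sup_f\frac{\mathrm{Var}\,\mathrm E[f(\theta)\mid\omega]}{\mathrm{Var}\,f(\theta)},\qquad 1-\rho_*=\inf_h\frac{\mathrm E\,\mathrm{Var}[h(\omega)\mid\theta]}{\mathrm{Var}\,h(\omega)} .$$

Let $\pi$ be a positive continuous density on $\mathbb R$, and let $J$ be a positive continuous weight. Denote by $\kappa(J)$ the least constant such that $\mathrm{Var}_\pi G\le\kappa(J)\,\mathrm E_\pi[G'^2/J]$ for all continuously differentiable $G\in L^2(\pi)$. Thus $\kappa(1)$ is the Poincaré constant of $\pi$. For $x_0\in\mathbb R$, put
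$$\mathcal B(J,x_0)=\max\Big\{\sup_{x>x_0}\int_x^\infty\!\pi\int_{x_0}^x\frac J\pi,\ \ \sup_{x<x_0}\int_{-\infty}^x\!\pi\int_x^{x_0}\frac J\pi\Big\}.$$

**Theorem 2** (Muckenhoupt, 1972; see Ané et al., 2000, Chapter 6). *Every continuously differentiable $G$ satisfies*
$$\mathrm E_\pi[(G-G(x_0))^2]\le4\mathcal B(J,x_0)\,\mathrm E_\pi[G'^2/J].$$
*Hence $\kappa(J)\le4\mathcal B(J,x_0)$. If $x_0$ is a median of $\pi$, then $\kappa(J)\ge\mathcal B(J,x_0)/2$.*

Finally, a gamma variable $T$ with shape $\alpha>1$ satisfies
$$\frac1\alpha\le\mathrm{Var}\log T\le\frac1{\alpha-1/2},\qquad \mathrm{Var}\,h(T)\le\frac{\mathrm E[T^2h'(T)^2]}{\alpha-1}. \tag{2}$$
The first pair of bounds follows from $\mathrm{Var}\log T=\sum_{i\ge0}(\alpha+i)^{-2}$. The last is the inequality of Brascamp and Lieb (1976).

## 3 Main Results

Let $P$ be the orthogonal projection onto the column space of $W$. Let SSE be the residual sum of squares from regressing $Y$ on $(X,Z)$, and let $\mathrm{SSB}=\|(I-P)Y\|^2-\mathrm{SSE}$ be the adjusted between-group sum of squares. Define
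$$\hat\sigma^2=\frac{2b_2+\mathrm{SSE}}N,\qquad F=\frac{\mathrm{SSB}}{q\hat\sigma^2},\qquad H=\frac{\bar r}{q\hat\sigma^2}.$$
So $F$ is a version of the $F$ statistic for the group effects.

Let $\bar X$ be $X$ with each row replaced by its group mean. The regularity conditions of Jin and Hobert are the following, for positive constants $k_0,\dots,k_3$.

- **(B1)** $\max_i r_i\le k_0\min_i r_i$.
- **(B2)** $k_1NI\preccurlyeq X^\intercal X-\bar X^\intercal\bar X$ and $X^\intercal X\preccurlyeq k_2NI$.
- **(B3)** $\|Y\|^2\le k_3N$.

We write $a\lesssim b$ when $a\le Cb$, where $C$ depends only on the hyperparameters and the constants in the assumptions in force. We write $a\asymp b$ when $a\lesssim b\lesssim a$.

**Theorem 3.** *Under (B1)–(B3),*
$$\rho_*\asymp\frac1q+\frac{p+q}N+\frac{1+F}{(1+F+H)^2}.$$
*In particular, $\rho_*\to0$ if and only if $q\to\infty$, $(p+q)/N\to0$, and $F+H\to\infty$.*

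The worst case over the responses is governed by
$$\varepsilon=\frac1q+\frac pN+\frac q{\bar r}.$$

**Corollary 4.** *Fix a design satisfying (B1) and (B2). The supremum of $\rho_*$ over all $Y$ satisfying (B3) is of order $\min(1,\varepsilon)$. If $N>p+q$, then some such $Y$ has $1-\rho_*\lesssim\sqrt{\bar r/q}$.*

Thus $\bar r/q\to\infty$ is the exact replacement for $\bar r/q^{2+\delta}\to\infty$. When $\bar r/q\to0$, the rate can tend to one.

The worst-case rate comes with a polynomial prefactor. Let $\hat\theta$ be the least squares fit of $(\beta,\eta)$, with $\hat\mu$ equal to the average of the $\hat\eta_i$. Put $R_i^*=R_i(\hat\theta)$ and $D(\theta)=R_1(\theta)/R_1^*+R_2(\theta)/R_2^*$.

**Theorem 5.** *Under (B1)–(B3), there is a constant $C$ such that, for all $\theta$ and $n\ge1$,*
$$d_{\rm TV}(K_\theta^n,\Pi)\le C(q+\sqrt p)\,\{D(\theta)+\log q\}\,(C\varepsilon)^{n-1}.$$

**Remark 6.** Jin and Hobert obtain the bound $Cq^2\bar r^{3/2}(1+V)\rho^{n-1}$, where $V$ is their drift function and $\rho\to0$. The proof of their drift condition shows that $D\lesssim N(1+V)$. Under their growth conditions $\varepsilon\asymp1/q$, so Theorem 5 gives $Cq^2\bar r(1+V)(C/q)^{n-1}$. They also point out that their bound does not give near-stationarity after a few iterations. Since $D(\hat\theta)=2$, Theorem 5 shows that in their regime three iterations from $\hat\theta$ leave a distance of $\mathcal O(q^{-1}\log q)$.

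We now drop (B1)–(B3). Let $d_1\ge\dots\ge d_q=0$ be the eigenvalues of $Z^\intercal(I-P)Z$, of which $k$ are positive. Let $\nu=N-p-1-k$ be the residual degrees of freedom, and put
$$\vartheta=\frac1q\sum_{j=1}^q\frac1{1+d_j}.$$

**Theorem 7.** *Fix $\lambda_0,\tau_0>0$ and $\delta,\gamma\in(0,1)$. Suppose that $\nu\ge\delta N$ and $\vartheta\le1-\delta$. Let $Y$ be generated by the model with precisions $\lambda_0,\tau_0$ and any $\beta,\mu$. If $q\ge q_0$, then with probability at least $1-\gamma$,*
$$\frac{\rho_*}{1-\rho_*}\asymp\frac{p+q}N+\vartheta .$$
*Here $q_0$ and the constants depend only on $\lambda_0,\tau_0,\delta,\gamma$ and the hyperparameters.*

**Remark 8.** The right side is at most 3, so the rate is dimension free. The group sizes may be bounded or arbitrarily unequal, and group-level covariates, which (B2) excludes, are allowed. Without covariates, the $d_j$ interlace the $r_i$. The theorem then applies whenever $\bar r$ is bounded away from 1, and the right side is of order $q^{-1}(1+\sum_i r_i^{-1})$.

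Our last theorem needs only the standing assumptions. Let $C_P$ be the Poincaré constant of the posterior distribution of $\log(\lambda/\tau)$. Its density is given in Lemma 11, so Theorem 2 expresses $C_P$, within a factor of 8, through one-dimensional integrals.

**Theorem 9.** *For every data set,*
$$\max\Big\{qC_P,\ \frac N{N-p}\Big\}\lesssim\frac1{1-\rho_*}\lesssim\frac N{N-p}\,qC_P .$$
*Hence $\rho_*$ is bounded away from 1 along a sequence of data sets if and only if $qC_P$ and $N/(N-p)$ are both bounded.*

**Remark 10.** We do not identify leading constants. Theorems 3, 7 and 9 concern the rate only. A polynomial bound on the function $\mathcal M$ in (1) is obtained only when $\varepsilon$ is small.

The proofs use a diagonal form of the posterior. Put
$$\phi=\lambda/\tau,\qquad x=\log\phi,\qquad g_j=\frac\phi{\phi+d_j},\qquad c_j=1-g_j .$$
A prime denotes differentiation in $x$, so $g_j'=c_jg_j$. Let $A=a_1+a_2+(N-p-1)/2$ and $R_2^*=b_2+\mathrm{SSE}/2$. The next two lemmas are proved in the Appendix.

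**Lemma 11.** *There are affine coordinates $(\zeta,u)\in\mathbb R^{p+1}\times\mathbb R^q$ for $\theta$, and numbers $w_j$ with $w_j=0$ for $j>k$ and $\sum w_j^2=\mathrm{SSB}$, such that*
$$R_1=b_1+\tfrac12\|u\|^2,\qquad R_2=R_2^*+\tfrac12\|\zeta\|^2+\tfrac12\sum_j(w_j-\sqrt{d_j}\,u_j)^2 .$$
*Given $\omega$, the coordinates are independent, with $\zeta\sim\mathrm N(0,\tau^{-1}I)$ and $u_j\sim\mathrm N(m_j,\sigma_j^2)$, where*
$$m_j=\frac{\sqrt{d_j}\,w_j}{\phi+d_j},\qquad \sigma_j^2=\frac1{\lambda+\tau d_j}.$$
*Let $R(x)=R_2^*+b_1\phi+\frac12\sum_jg_jw_j^2$. Under the posterior, $T=\tau R(x)$ is $\mathrm{Gamma}(A,1)$ and independent of $x$, and $x$ has density*
$$\pi(x)\propto\phi^{a_1}R(x)^{-A}\prod_jg_j^{1/2}.$$

**Lemma 12.** *Under (B1) and (B2), $d_j\asymp\bar r$ for all $j<q$.*

We have $R'=b_1\phi+\frac12\sum c_jg_jw_j^2$, so $\ell=R'/R$ lies in $(0,1)$. The negative score of $\pi$ is
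$$S=-(\log\pi)'=L-Q,\qquad\text{where}\quad L=A\ell,\quad Q=a_1+\tfrac12\sum_jc_j\le\alpha_1 .$$
Define also
$$\Psi=\frac AR\sum_jc_jg_j^2w_j^2,\qquad \Omega=\Psi+\sum_jg_j^2,\qquad J=\Psi+\frac12\sum_j(g_j-\ell)^2+\frac{p+1}2\ell^2 .$$
Then $\Omega\ge g_q^2=1$ and $\Psi\le2L$. Consequently,
$$J\le\Omega+(p+q+1)\ell^2,\qquad J\le\frac q2+\Big(2+\frac{p+1}{2A}\Big)L,\qquad 0\le L\le S+\alpha_1. \tag{3}$$

Theorem 3 rests on two propositions, proved in Sections 4 and 5.

**Proposition 13.** *For every data set,*
$$\rho_*\gtrsim\frac{p+q}N+\frac{\mathrm E\,\Omega}q\qquad\text{and}\qquad 1-\rho_*\lesssim\frac{1+\mathrm E\sum_jc_j}q .$$

**Proposition 14.** *(a) For every data set,*
$$\frac{\rho_*}{1-\rho_*}\le\frac{p+q+1}{2(A-1)}+\kappa(J).$$
*(b) Suppose that $N-p\ge\delta N$, and that for some $x_0<x_1$ and $M\ge1$:*

- *(i) for $x\le x_1$, we have $S\le q/\delta$ and $\mathrm{sgn}(x-x_0)S\ge\delta q\min(1,|x-x_0|)-\sqrt q/\delta$;*
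- *(ii) for $x>x_1$, we have $S\ge\delta\min(q,\sqrt q\,M)$.*

*Then, for $q\ge q_0(\delta)$, we have $\mathrm E(x-x_0)^2\lesssim1/q$ and*
$$\frac{\rho_*}{1-\rho_*}\lesssim\frac{p+q}N+\frac1{M^2}+\frac1q\sup_{x\le x_1}\Omega(x).$$

*Proof of Theorem 3.* The claimed order is $\lesssim1$, and Proposition 13 gives $\rho_*\gtrsim1/q+(p+q)/N$. We may therefore assume $p\le N/2$, so that $A\asymp N$.

Put $z=\phi/\bar r$ and $\Lambda=F+H$. By Lemma 12, $g_j\asymp z/(1+z)$ and $c_j\asymp1/(1+z)$ for $j<q$. Hence
$$\frac R{R_2^*}\asymp1+\frac1{\bar r}\Big(Hz+\frac{Fz}{1+z}\Big),\quad L\asymp\frac{qR_2^*}R\Big(Hz+\frac{Fz}{(1+z)^2}\Big),\quad\Psi\asymp\frac{qR_2^*}R\frac{Fz^2}{(1+z)^3}. \tag{4}$$
In particular,
$$L\asymp q\min(\Lambda z,\bar r)\quad\text{and}\quad Q\asymp q\qquad\text{for }z\le1. \tag{5}$$

*Lower bound.* Let $z_*=1/\{C(1+\Lambda)\}$, and let $x_*$ be the corresponding value of $x$. If $C$ is a large enough constant, (5) gives $-S\gtrsim q$ for $x\le x_*+1$. So, for a constant $c>0$, we have $\pi(x)\le e^{-c}\pi(x+1)$ for $x\le x_*$. Integrating gives $\Pr(z>z_*)\ge1-e^{-c}$.

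For $z_*\le z\le1$, we have $R/R_2^*\lesssim1+\Lambda z\lesssim z/z_*$, so (4) gives $\Omega\gtrsim q(1+F)z_*^2$. For $z\ge1$, the same bound holds because $\Omega\gtrsim q$. Proposition 13 now yields $\rho_*\gtrsim(1+F)/(1+\Lambda)^2$.

*Upper bound.* There is nothing to prove unless the claimed order is below a small constant. So we may assume that $q$, $\bar r$ and $\Lambda$ are large. We verify (i) and (ii) with $M=\min(\Lambda,\bar r)$.

By (5), there is a constant $C_*$ such that $L\le Q/2$ for $z\le1/(C_*\Lambda)$, and $L\ge2Q$ for $C_*/\Lambda\le z\le1$. On the interval between these two ranges, $L\asymp q$, $\ell\lesssim1/\bar r$, and $g_j\lesssim1/\Lambda$ for $j<q$. Since $(c_jg_j)'=c_jg_j(1-2g_j)$, on that interval
$$\frac{L'}L=\frac{R''}{R'}-\ell\ge1-2\max_{j<q}g_j-\ell\ge\frac12 .$$
Because $Q$ is decreasing, $S'\gtrsim q$ there, and $S$ has a single zero $x_0$ in the interval. This proves (i), with $x_1$ corresponding to $z=C_*/\Lambda$. Also $S\ge Q\gtrsim q$ for $C_*/\Lambda\le z\le1$.

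Now let $z\ge1$. Condition (B3) gives $\hat\sigma^2(1+F/\bar r)\lesssim1$, that is, $qH\gtrsim\bar r+F$. If $Hz\ge\bar r+F$, then (4) gives $L\gtrsim N$. Otherwise it gives
$$L\gtrsim\frac{q\bar r}{\bar r+F}\Big(Hz+\frac\Lambda z\Big)\gtrsim\bar rz+\frac{qM}z .$$
In both cases $L\gtrsim M(1+q/z)$ and $L\gtrsim\sqrt q\,M$. Since $Q\lesssim1+q/z$ and $M$ is large, $S\ge L/2$. This proves (ii).

Finally, for $x\le x_1$, (4) gives $\Omega\lesssim1+q(1+F)/\Lambda^2$. Since $M^{-2}\le\Lambda^{-2}+q/N$, Proposition 14(b) completes the proof. ∎

*Proof of Corollary 4.* The last term in Theorem 3 is at most $1/H\lesssim q/\bar r$, so $\rho_*\lesssim\varepsilon$. If $N=p+q$, then $\rho_*\asymp1\le\varepsilon$.

Otherwise, choose $Y$ with $PY=0$, $\mathrm{SSE}=k_3N/2$ and $\mathrm{SSB}=k_3\bar r/2$. Then $F\asymp H\asymp\bar r/q$, and Theorem 3 gives $\rho_*\asymp\min(1,\varepsilon)$.

For the last claim, take $\mathrm{SSB}=0$ instead, and let $v=1/(1+z)$. Then $Lv\lesssim\bar r$ and $Q\gtrsim qv$. Integration by parts gives $\mathrm E[Sv]=\mathrm E[v']\ge-1$. Therefore
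$$q\,\mathrm Ev^2\lesssim\mathrm E[Qv]\le\mathrm E[Lv]+1\lesssim\bar r .$$
Since $\sum c_j\lesssim qv$, the second bound in Proposition 13 gives $1-\rho_*\lesssim\sqrt{\bar r/q}$. ∎

## 4 Lower Bound: Proof of Proposition 13

Let $U_i=\omega_iR_i(\theta)-\alpha_i$ and $I_i=\mathrm{Var}(U_i\mid\omega)$. Thus $I_i$ is the Fisher information of $\pi(\theta\mid\omega,Y)$ for $\log\omega_i$. Lemma 11 gives
$$I_1=\sum_j\Big(\frac{g_j^2}2+\tau c_jg_j^2w_j^2\Big),\qquad I_2=\frac{p+1}2+\sum_j\Big(\frac{c_j^2}2+\tau c_jg_j^2w_j^2\Big). \tag{6}$$

Given $\theta$, the variable $\omega_iR_i$ is $\mathrm{Gamma}(\alpha_i,1)$. Hence $\mathrm E(U_i\mid\theta)=0$, $\mathrm{Var}\,U_i=\alpha_i$, and $\mathrm{Cov}(\log\omega_i,U_i)=1$. By Cauchy–Schwarz,
$$1\le\mathrm{Var}(\log\omega_i)\,\mathrm{Var}\,\mathrm E(U_i\mid\omega)=\mathrm{Var}(\log\omega_i)\,(\alpha_i-\mathrm EI_i).$$
The variance of $\log\omega_i$ is finite because $\pi(x)$ has exponential tails and $\log R$ is Lipschitz. Taking $h=\log\omega_i$ in Lemma 1 and using (2), we obtain
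$$1-\rho_*\le\frac{\alpha_i-\mathrm EI_i}{\alpha_i-1/2},\qquad\text{that is,}\qquad(\alpha_i-\tfrac12)\rho_*\ge\mathrm EI_i-\tfrac12 . \tag{7}$$
Since $\alpha_1-I_1\le a_1+\sum c_j$, this proves the second claim.

Next, add the two inequalities (7), using $g_q=1$ and $g_j^2+c_j^2\ge1/2$. This gives
$$(\alpha_1+\alpha_2-1)\rho_*\ge p/2+(q-1)/4,$$
so $\rho_*\gtrsim(p+q)/N$.

Because $d_q=0$, the variable $\log u_q^2$ is $-\log\lambda$ plus an independent $\log\chi_1^2$ variable, whose variance is less than 5. Also $\mathrm{Var}\log\lambda\ge\mathrm E\,\mathrm{Var}(\log\lambda\mid\theta)\ge1/\alpha_1$. Taking $f=\log u_q^2$ in Lemma 1 gives $\rho_*\ge1/(1+5\alpha_1)$.

Finally, $\mathrm E(\tau\mid x)=A/R$, so $\mathrm EI_1\ge\mathrm E\Omega/2$. Together with (7) and $\rho_*\gtrsim1/q$, this gives $\rho_*\gtrsim\mathrm E\Omega/q$. ∎

## 5 Upper Bound: Proof of Proposition 14

*Part (a).* Let $f(\theta)$ be bounded. Regard $\bar f=\mathrm E(f\mid\omega)$ and $v=\mathrm{Var}(f\mid\omega)$ as functions of the independent variables $x$ and $T$. A derivative of $\bar f$ is the conditional covariance of $f$ with the corresponding score. Its square is therefore at most $v$ times the Fisher information.

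At fixed $x$, a change in $T$ rescales all $p+q+1$ precisions in Lemma 11 and leaves the means unchanged. Hence
$$(T\partial_T\bar f)^2\le\tfrac12(p+q+1)\,v .$$
At fixed $T$, we have $\partial_x\log\tau=-\ell$, $\partial_x\log\sigma_j^{-2}=g_j-\ell$, and $\partial_xm_j=-g_jm_j$. So the Fisher information for $x$ is
$$I_x=\frac TR\sum_jc_jg_j^2w_j^2+\frac12\sum_j(g_j-\ell)^2+\frac{p+1}2\ell^2,$$
and $\mathrm E(I_x\mid x)=J$.

Let $G(x)=\mathrm E(\bar f\mid x)$. The law of $T$ does not depend on $x$, and $|\partial_x\bar f|\le\|f\|_\infty\sqrt{I_x}$, so $G'=\mathrm E(\partial_x\bar f\mid x)$. Cauchy–Schwarz gives $G'^2\le J\,\mathrm E(v\mid x)$. By (2) and the definition of $\kappa$,
$$\mathrm{Var}\,\bar f=\mathrm E\,\mathrm{Var}(\bar f\mid x)+\mathrm{Var}\,G\le\Big\{\frac{p+q+1}{2(A-1)}+\kappa(J)\Big\}\mathrm Ev .$$
Now $\mathrm Ev=\mathrm{Var}f-\mathrm{Var}\bar f$, and bounded functions are dense in $L^2(\Pi)$. So Lemma 1 proves (a).

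*Part (b).* Let $s(x)=\delta\sqrt q$ for $x\le x_1$, and $s(x)=\delta\min(q,\sqrt qM)$ for $x>x_1$. Put $\tilde S=\max\{s,\mathrm{sgn}(x-x_0)S\}$. For large $q$, conditions (i) and (ii) show that $\tilde S-\mathrm{sgn}(x-x_0)S$ is $\mathcal O(\sqrt q)$ and vanishes outside an interval of length $\mathcal O(q^{-1/2})$. Its integral is thus $\mathcal O(1)$, and
$$\frac{\pi(y')}{\pi(y)}\lesssim\exp\Big(-\int_y^{y'}\tilde S\Big)\qquad\text{for }x_0\le y\le y' .$$

Suppose that a weight $J_0$ satisfies $J_0\le\kappa_0s\tilde S$. Since $s$ is nondecreasing, for $x>x_0$ we have
$$\int_x^\infty\!\pi\int_{x_0}^x\frac{J_0}\pi\lesssim\kappa_0\int_x^\infty e^{-\int_x^{y'}\tilde S}dy'\int_{x_0}^xs(y)\tilde S(y)e^{-\int_y^x\tilde S}dy\le\kappa_0\,\frac1{s(x)}\,s(x).$$
The same argument applies for $x<x_0$, where $s$ is constant. Hence $\mathcal B(J_0,x_0)\lesssim\kappa_0$.

Taking $J_0=1$ and $G(x)=x$ in Theorem 2 gives $\mathrm E(x-x_0)^2\lesssim1/q$.

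Now take $J_0=J$. For $x\le x_1$, we have $L\lesssim q$ and so $\ell\lesssim q/N$. By (3),
$$\frac J{s\tilde S}\lesssim\frac\Omega q+\frac{p+q}N .$$
For $x>x_1$, (3) gives $J\lesssim q+S$, so
$$\frac J{s\tilde S}\lesssim\frac q{s^2}+\frac1s\lesssim\frac1q+\frac1{M^2}.$$
Since $\Omega\ge1$, Theorem 2 and part (a) finish the proof. ∎

## 6 Arbitrary Data: Proof of Theorem 9

*Lower bounds.* Given $\theta$, the precisions are independent gamma variables. Applying (2) to each in turn gives
$$\mathrm E\,\mathrm{Var}[G(x)\mid\theta]\le\Big(\frac1{\alpha_1-1}+\frac1{\alpha_2-1}\Big)\mathrm EG'^2\lesssim\frac{\mathrm EG'^2}q .$$
So Lemma 1 yields $1/(1-\rho_*)\gtrsim qC_P$.

By Lemma 11, $\mathrm{Var}\log\tau\ge\mathrm{Var}\log T\ge1/A$. Taking $h=\log\tau$ in Lemma 1 gives
$$\frac1{1-\rho_*}\ge\frac{\alpha_2-1/2}A\gtrsim\frac N{N-p}.$$

*Upper bound.* Note first that $C_P\ge\mathrm{Var}\,x\ge\mathrm E\,\mathrm{Var}(x\mid\theta)\ge1/\alpha_1$. By (3),
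$$J\lesssim\frac N{N-p}J_0,\qquad\text{where}\quad J_0=S+2\alpha_1>0 .$$
In view of Proposition 14(a), it suffices to prove $\kappa(J_0)\lesssim\alpha_1C_P$.

Let $x_0$ be the median of $\pi$, and let $\mathcal B=\mathcal B(1,x_0)\le2C_P$. For $x\ge x_0$, put $h(x)=\pi(x)^{-1}\int_x^\infty\pi$. Since $S\ge-\alpha_1$, we have $\pi\le e\pi(x)$ on $[x,x+1/\alpha_1]$. This interval therefore has mass at most $e\pi(x)/\alpha_1$. The integral of $1/\pi$ over it is at least $1/\{e\alpha_1\pi(x)\}$, so the mass to its right is at most $e\alpha_1\pi(x)\mathcal B$. Thus
$$h(x)\le e/\alpha_1+e\alpha_1\mathcal B\lesssim\alpha_1C_P .$$

Now use $S/\pi=(1/\pi)'$. For $x>x_0$,
$$\int_x^\infty\!\pi\int_{x_0}^x\frac{J_0}\pi\le h(x)+2\alpha_1\mathcal B .$$
For $x<x_0$,
$$\int_{-\infty}^x\!\pi\int_x^{x_0}\frac{J_0}\pi\le\frac1{2\pi(x_0)}+2\alpha_1\mathcal B=h(x_0)+2\alpha_1\mathcal B .$$
Hence $\mathcal B(J_0,x_0)\lesssim\alpha_1C_P$, and Theorem 2 completes the proof. ∎

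## 7 Data from the Model: Proof of Theorem 7

Put $x_0=\log(\lambda_0/\tau_0)$, $x_1=x_0+1$ and $\Delta=e^{x-x_0}-1$. By Appendix A, $w_j^2=(\tau_0^{-1}+d_j\lambda_0^{-1})\xi_j^2$ for $j\le k$, where the $\xi_j$ are independent standard normals, and $\tau_0\mathrm{SSE}\sim\chi^2_\nu$. Hence
$$\tau_0g_jw_j^2=(1+\Delta c_j)\xi_j^2\qquad(j\le k).$$
Set $\xi_j=1$ for $j>k$.

For a large enough constant $t$, the following hold together with probability at least $1-\gamma$.

- **(E1)** $|\tau_0\mathrm{SSE}-\nu|\le t\sqrt N$.
- **(E2)** $|\sum_{j\le i}(\xi_j^2-1)|\le t(qi)^{1/4}$ for all $i\le k$.
- **(E3)** $i/t\le\sum_{j\le i}\xi_j^2\le ti$ for all $i\le k$.
- **(E4)** $\sum_j\xi_j^2/(1+d_j)\le tq\vartheta$ and $1+\sum_j\min(1,\xi_j^2)/(1+d_j)\ge q\vartheta/t$.

Indeed, (E1) follows from Chebyshev's inequality. The maximal inequality of Hájek and Rényi (1955) bounds the failure probability of (E2) by $2t^{-2}\sum_{i\le q}(qi)^{-1/2}\le4t^{-2}$. Event (E3) follows from the strong law, since the infimum and supremum of the running averages are almost surely in $(0,\infty)$. The first half of (E4) is Markov's inequality. The second is trivial if $q\vartheta\le t$. Otherwise it follows from Chebyshev's inequality, as the sum has mean $\asymp q\vartheta$ and variance at most $q\vartheta$. We work on this event and take $q$ large.

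*The score.* For $i=1,2$, let $\Sigma_i=\sum_jc_j^i$ and $\tilde\Sigma_i=\sum_jc_j^i\xi_j^2$. Both $c_j$ and $d_j$ are nonincreasing in $j$, and $\sum d_j\le N$. Summation by parts and (E3) give $\tilde\Sigma_i\asymp\Sigma_i$ and $\mathrm{SSB}\lesssim N$. With (E1), this gives $R\asymp N+\phi$. Summation by parts and (E2) give
$$|\tilde\Sigma_1-\Sigma_1|\le tq^{1/4}\sum_jc_j\{j^{1/4}-(j-1)^{1/4}\}\lesssim\mathcal E:=\min\big(\sqrt q,\ q^{1/4}\sqrt{\Sigma_2}\big).$$

Let $N_0=\nu+k$ and $\tilde N_0=\tau_0\mathrm{SSE}+\sum_{j\le k}\xi_j^2=N_0+\mathcal O(\sqrt N)$. Since $A=N_0/2+\mathcal O(1)$, we have
$$S=\frac{N_0R'-\Sigma_1R}{2R}+\mathcal O(1).$$
Direct substitution shows that
$$2(N_0R'-\Sigma_1R)=2b_1\phi(N_0-\Sigma_1)-2b_2\Sigma_1+\frac{N_0\tilde\Sigma_1-\tilde N_0\Sigma_1}{\tau_0}+\Delta\,\frac{N_0\tilde\Sigma_2-\Sigma_1\tilde\Sigma_1}{\tau_0}.$$

Here $\nu\le N_0-\Sigma_1\le N$ and $\Sigma_1\lesssim R$. Since $\Sigma_1\le\sqrt{q\Sigma_2}\le\sqrt N\,\mathcal E$, the third term is $\mathcal O(N\mathcal E)$. For the fourth, Cauchy–Schwarz and (E2) give
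$$\Sigma_1\tilde\Sigma_1=\tilde\Sigma_1^2+\mathcal O(\mathcal E\tilde\Sigma_1)\le(k+t\sqrt q)\tilde\Sigma_2+\mathcal O(q^{3/4}\Sigma_2).$$
As $N_0-k\ge\delta N$, it follows that $N_0\tilde\Sigma_2-\Sigma_1\tilde\Sigma_1\asymp N\Sigma_2$. Therefore, for positive functions $t_1,t_2\asymp1$,
$$S=\frac N{N+\phi}\big\{t_1\phi+t_2\Delta\Sigma_2+\mathcal O(\mathcal E)\big\}+\mathcal O(1). \tag{8}$$

*Conditions (i) and (ii).* A fixed fraction of the $d_j$ are $\gtrsim1/\vartheta$. To see this, suppose first that $\vartheta\le1/4$. Markov's inequality then shows that at least half of them are at least $1/(4\vartheta)$. If $\vartheta>1/4$, the assumption $\vartheta\le1-\delta$ shows that at least $\delta q/2$ of them are at least $\delta/2$. Hence
$$\Sigma_2\gtrsim q/(1+\vartheta\phi)^2 .$$

For $x\le x_1$, we have $\phi\lesssim1$, $\Sigma_2\asymp q$ and $|\Delta|\asymp\min(1,|x-x_0|)$. So (8) gives (i).

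For $x>x_1$, we have $\Delta\asymp\phi\gtrsim1$ and $\phi^2\Sigma_2\gtrsim q$, so $\mathcal E\lesssim q^{-1/4}\phi\Sigma_2$. The first term on the right of (8) is therefore at least a constant multiple of
$$\frac N{N+\phi}\Big\{\phi+\frac{q\phi}{(1+\vartheta\phi)^2}\Big\}.$$
This is $\gtrsim N$ if $\phi\ge N$. If $\phi<N$, it is $\gtrsim q$ when $\phi\le1/\vartheta$, and $\gtrsim\sqrt q/\vartheta$ when $\phi>1/\vartheta$. Thus (ii) holds with $M=1/\vartheta$.

*Conclusion.* We have $\Psi=A(\tau_0R)^{-1}\sum c_jg_j(1+\Delta c_j)\xi_j^2$. For $x\le x_1$, we have $g_j\lesssim1/(1+d_j)$, so (E4) gives $\Omega\lesssim q\vartheta$. Proposition 14(b) now gives the upper bound. It also gives $\Pr(|x-x_0|\le1)\ge1/2$.

On that interval, $g_j\asymp1/(1+d_j)$ and $1+\Delta c_j\asymp1$. Hence
$$\Omega\gtrsim1+\sum_j(g_j^2+c_jg_j\xi_j^2)\ge1+\sum_jg_j\min(1,\xi_j^2)\gtrsim q\vartheta .$$
Proposition 13 gives the lower bound. ∎

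## 8 Contraction Condition: Proof of Theorem 5

As in Qin and Hobert (2022) and Jin and Hobert (2022), we contract a random mapping and then convert to total variation in the manner of Madras and Sezer (2010). We use a state-dependent metric, an idea found in Steinsaltz (1999). The theorem is trivial unless $\varepsilon$ is small, so we may assume that it is, and hence that $q$ is large.

*The mapping and the metric.* The kernel depends on $\theta$ only through $\mathbf R=(R_1,R_2)\in[b_1,\infty)\times[R_2^*,\infty)$. Generate the next state by setting
$$\omega_i=T_i/R_i,\qquad u_j=m_j+\sigma_j\xi_j,\qquad\zeta=\tau^{-1/2}\xi',$$
where the $T_i\sim\mathrm{Gamma}(\alpha_i,1)$ and the standard normals $\xi_j$ and $\xi'$ are independent. This defines a smooth random mapping $\mathbf R\mapsto\tilde{\mathbf R}$. Expectations in this section are over these variables.

Put $D_i=R_i/R_i^*$, so that $D_2\ge1$. Let $\partial$ denote differentiation along a path, and put $h_i=|\partial R_i|/R_i$ and $h=h_1+h_2$. Define the speed of the path as
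$$|\partial\mathbf R|=D_1h_1+D_2h,$$
and let $\mathrm d$ be the induced path metric. We claim that
$$\mathrm E|\partial\tilde{\mathbf R}|\lesssim\varepsilon|\partial\mathbf R|,\qquad\text{where}\quad|\partial\tilde{\mathbf R}|=\frac{|\partial\tilde R_1|}{R_1^*}+\frac{|\partial\tilde R_2|}{R_2^*}+\tilde D_2\frac{|\partial\tilde R_1|}{\tilde R_1}. \tag{9}$$

Write $U\preceq a$ if $(\mathrm E|U|^i)^{1/i}\lesssim a$ for each fixed $i$ and all large $q$. Only finitely many $i$ are used. By Hölder's inequality, such bounds may be multiplied.

For $j<q$, let $\hat u_j=w_j/\sqrt{d_j}$, so that $m_j=c_j\hat u_j$ and $R_1^*=b_1+\|\hat u\|^2/2$. Let $v=(\sigma_j\xi_j)_{j<q}$ and $z=\phi/\bar r$. Lemma 12 and (B3) give $R_1^*\lesssim q$ and $R_2^*\lesssim N$. Since $R_1\ge b_1$,
$$\lambda\preceq q,\quad\frac1\lambda\preceq\frac{R_1}q,\quad\frac1\tau\preceq\frac{R_2}N\lesssim D_2,\quad\phi\preceq\frac{R_2}{\bar r},\quad z\preceq\varepsilon D_2,\quad\|v\|^2\preceq\varepsilon D_2 .$$
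Moreover $|\partial m_j|\le g_j|m_j|h$, $|\partial g_j|\le g_jh$, $|\partial\sigma_j|\le\sigma_jh$, and $|\partial\sigma_q|\le\sigma_qh_1$.

*The second term in (9).* We have $w_j-\sqrt{d_j}u_j=g_jw_j-\sqrt{d_j}\sigma_j\xi_j$ and $d_j\sigma_j^2\le1/\tau$. So $\tilde R_2-R_2^*$ and $|\partial\tilde R_2|/h$ are both at most a constant times
$$\sum_jg_j^2w_j^2+\chi^2_{p+q}/\tau\le\phi\|\hat u\|^2+\chi^2_{p+q}/\tau\preceq\varepsilon R_2 .$$
Thus
$$\tilde D_2-1\preceq\varepsilon D_2,\qquad|\partial\tilde R_2|/R_2^*\preceq\varepsilon D_2h. \tag{10}$$

*The first term.* Expand $\partial\tilde R_1=\sum_ju_j\partial u_j$. The term $j=q$ is $\preceq R_1h_1/q$. For the remaining indices,
$$\Big|\sum m_j\partial m_j\Big|\lesssim z\|\hat u\|^2h,\qquad\Big|\sum\sigma_j\partial\sigma_j\,\xi_j^2\Big|\le\|v\|^2h .$$
Given $\omega$, the cross term $\sum\xi_j(\sigma_j\partial m_j+m_j\partial\sigma_j)$ is centered normal with standard deviation $\lesssim\|\hat u\|(\tau\bar r)^{-1/2}h$. Now $\bar r^{-1/2}\le(1/q+q/\bar r)/2\le\varepsilon$, and each of $1$, $\|\hat u\|$ and $\|\hat u\|^2$ is $\lesssim R_1^*$. Hence
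$$|\partial\tilde R_1|/R_1^*\preceq\varepsilon(D_1h_1+D_2h). \tag{11}$$

*The third term.* Let $\bar u=(u_j)_{j<q}$. Suppose first that $\varepsilon D_2\le1$. Then $\tilde D_2$, $z$ and $\|v\|$ are all $\preceq1$. Since $\|\hat u\|\lesssim(1+z)(\|\bar u\|+\|v\|)$, we get $R_1^*/\tilde R_1\preceq1$. So (11) bounds the third term.

Suppose next that $\varepsilon D_2>1$, so that $\tilde D_2\preceq\varepsilon D_2$. From $\|\partial\bar u\|\le(\|\bar u\|+2\|v\|)h$, we obtain
$$|\partial\tilde R_1|/\tilde R_1\le(2+4\|v\|/\|\bar u\|)\,h .$$
By Lemma 12, the $\sigma_j$ with $j<q$ are comparable to one another. Given $\omega$, the ratio $\|v\|^2/\|\bar u\|^2$ is thus at most a constant times the ratio of a central to a noncentral $\chi^2_{q-1}$ variable. The noncentral variable is stochastically larger than a central one, so Hölder's inequality gives $\|v\|/\|\bar u\|\preceq1$. The third term is therefore $\preceq\varepsilon D_2h$.

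This proves (9). Integrating along paths shows that each iteration multiplies the expected $\mathrm d$-distance by at most $C\varepsilon$.

*Conversion to total variation.* Fix $T_1$ and $T_2$. Along a path, the distribution $\pi(\cdot\mid\omega,Y)$ moves in total variation at speed at most $(\sqrt{I_1}h_1+\sqrt{I_2}h_2)/2$. By (6),
$$I_1+I_2\le p+q+1+2\lambda\|\hat u\|^2\preceq p+q^2 .$$
Since $h\le|\partial\mathbf R|$, averaging over $T_1$ and $T_2$ gives
$$d_{\rm TV}(K_\theta,K_{\theta'})\lesssim(q+\sqrt p)\,\mathrm d(\mathbf R(\theta),\mathbf R(\theta')).$$
Couple the chain with a stationary copy for $n-1$ steps and apply this bound at the last step. The result is
$$d_{\rm TV}(K^n_\theta,\Pi)\lesssim(q+\sqrt p)(C\varepsilon)^{n-1}\int\mathrm d(\mathbf R(\theta),\mathbf R(\theta'))\,\Pi(d\theta').$$

It remains to bound the integral. Moving first $R_2$ and then $R_1$ gives
$$\mathrm d(\mathbf R,(R_1^*,R_2^*))\le D_2+|D_1-1|+|\log D_1|\lesssim D+\log q,$$
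because $D_1\gtrsim1/q$. Also $\tilde R_1\le b_1+\|\hat u\|^2+\|v\|^2+u_q^2/2$. With (10), this gives $\mathrm E\tilde D\le3+C\varepsilon D$. For $C\varepsilon\le1/2$, it follows that $\int D\,d\Pi\le6$ (Meyn and Tweedie, 2009, Theorem 14.3.7). The integral is therefore $\lesssim D(\theta)+\log q$. ∎

# Appendix

## A Derivations of Conditional Distributions

Here we prove Lemma 11. Let $o_1,\dots,o_q$ be orthonormal eigenvectors of $Z^\intercal(I-P)Z$ for $d_1,\dots,d_q$. Since $Z1_q=1_N$, we may take $o_q=1_q/\sqrt q$. Put $u_j=o_j^\intercal(\eta-\mu1_q)$, and let $\zeta$ be the coordinates of $P(Y-X\beta-Z\eta)$ in an orthonormal basis of the column space of $W$. The map $\theta\mapsto(\zeta,u)$ is an affine bijection because $W$ has full column rank.

For $j\le k$, the vectors $f_j=(I-P)Zo_j/\sqrt{d_j}$ are an orthonormal basis of the column space of $(I-P)Z$. Put $w_j=f_j^\intercal Y$. Then
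$$(I-P)(Y-X\beta-Z\eta)=(I-P)Y-\sum_{j\le k}\sqrt{d_j}\,u_jf_j,$$
which gives the stated form of $R_2$.

Completing the square,
$$\lambda u_j^2+\tau(w_j-\sqrt{d_j}u_j)^2=(u_j-m_j)^2/\sigma_j^2+\tau g_jw_j^2 .$$
This gives the conditional distributions. Integrating out $(\zeta,u)$ shows that $(x,\log\tau)$ has density proportional to
$$\phi^{a_1}\tau^Ae^{-\tau R(x)}\prod_jg_j^{1/2}.$$
The substitution $T=\tau R(x)$ completes the proof. The density of $x$ has exponential tails because $0<a_1<A$, so the posterior is proper. ∎

For use in Section 7, note that $W^\intercal f_j=0$ and $Z^\intercal f_j=\sqrt{d_j}\,o_j$. So when $Y$ follows the model, the $w_j$ with $j\le k$ are independent $\mathrm N(0,\tau_0^{-1}+d_j\lambda_0^{-1})$ variables. Also $\tau_0\mathrm{SSE}\sim\chi^2_\nu$.

## B Proofs of Supporting Lemmas

*Proof of Lemma 1.* Let $\varrho$ be the norm of $K$ on mean-zero functions. It suffices to show that $\rho_*=\varrho$. Suppress the conditioning on $Y$. For every $\theta$, Jensen's inequality gives
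$$\int\Big(\frac{dK_\theta}{d\Pi}\Big)^2d\Pi\le\int\frac{\pi(\omega\mid\theta)^2}{\pi(\omega)}\,d\omega=\frac1{\pi(\theta)}\int\pi(\omega\mid\theta)\,\pi(\theta\mid\omega)\,d\omega .$$
This is finite, since $\pi(\theta\mid\omega)$ is bounded by a polynomial in $\omega$. By reversibility, the $L^2(\Pi)$ distance from the $n$-step density to 1 is at most a finite function of $\theta$ times $\varrho^{n-1}$. Hence $\rho_*\le\varrho$.

Conversely, suppose that (1) holds with $\rho>0$. We may take $\mathcal M(\theta)=\sup_n\rho^{-n}d_{\rm TV}(K_\theta^n,\Pi)$, which is measurable. Let $f$ be bounded and supported on a set where $\mathcal M$ is bounded, and put $f_0=f-\mathrm Ef$. Then
$$\langle f_0,K^nf_0\rangle=\langle f,K^nf-\mathrm Ef\rangle=\mathcal O(\rho^n).$$
So the spectral measure of $f_0$ is supported on $[0,\rho]$. Such $f_0$ are dense among mean-zero functions, and hence $\varrho\le\rho$. ∎

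*Proof of Lemma 12.* Clearly $d_1\le\max_ir_i$. For the lower bound, let $u\perp1_q$. Splitting into between-group and within-group parts gives
$$u^\intercal Z^\intercal(I-P)Zu=\min_{\mu,\beta}\big\{\|Z(u-\mu1_q)-\bar X\beta\|^2+\|(X-\bar X)\beta\|^2\big\}.$$
By (B2), $\|(X-\bar X)\beta\|^2\ge(k_1/k_2)\|\bar X\beta\|^2$. Replacing $\bar X\beta$ by an arbitrary vector and minimizing, we see that the right side is at least
$$\frac{k_1}{k_1+k_2}\min_\mu\|Z(u-\mu1_q)\|^2\ge\frac{k_1}{k_1+k_2}\,\|u\|^2\min_ir_i .$$
The result now follows from (B1). ∎
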